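# Capacity of Fading Channels With Causal Transmitter-Only CSI at High and Low SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity of a fading channel is well understood when channel state information (CSI) is available at the receiver, at both ends, or at neither end. In the remaining case, where only the transmitter knows the fading and learns it causally, even the asymptotes have been unknown. In this paper, we determine them. For one receive antenna, we express the capacity at high signal-to-noise ratio (SNR), up to a vanishing term, as the value of an explicit convex program. We show that the loss relative to full CSI is positive whenever the gain is random, and that its supremum over all fading laws is exactly $0.299\ldots$ bit. This value is guaranteed by inverting a dithered quantization of the logarithm of the gain. At low SNR, we find the leading term for any antenna configuration. For Rayleigh fading it is $\frac14\mathrm{SNR}\ln(1/\mathrm{SNR})$, which is one quarter of the full-CSI capacity. Finally, for Rayleigh fading with $M$ transmit and $N\le M$ receive antennas, we prove that the total high SNR loss is $\frac12\ln(1+N^2/M)$ nats to within an absolute constant.

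## I. Introduction

The rates that a fading channel can support depend on which terminals have channel state information (CSI) [1]. With CSI at the receiver or at both ends, Gaussian inputs are optimal and the capacity is explicit [2], [3]. With no CSI, its asymptotes are known at high and low signal-to-noise ratio (SNR) [4], [5].

In the fourth configuration, only the transmitter has CSI. This is an idealization of a time-division duplex downlink without downlink pilots [6]. For causal CSI, Shannon [7] expressed the capacity as a maximization over random *strategies*, i.e., random maps from the state to the input; see also [8], [9]. For a fading channel, this is an optimization over distributions on a function space, and it has not been solved even for scalar Rayleigh fading.

Several works give achievable rates. Truncated channel inversion [2] is the classical scheme, but under scalar Rayleigh fading it falls behind the full-CSI capacity by an unbounded amount. Kramer [9] derived rates for Gaussian adaptive codewords with several power policies. Borade and Zheng [10] showed that the full-CSI capacity is asymptotically achievable in a wideband model, in which the transmitter sees the gains of a growing number of subchannels at once. They also found the capacity per unit cost for discrete channels with causal CSI. For a single Rayleigh channel, that quantity is infinite and does not reveal the low SNR behavior. For *additive* interference, in contrast, the worst-case high SNR price of causality is known to be $0.254$ bit per real dimension [11].

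The strongest general tool comes from channel simulation. The strong functional representation lemma of Li and El Gamal [12] converts a noncausal Gel'fand–Pinsker rate [13] into a causal one. The cost is at most $\log_2(I+1)+4$ bits, where $I$ is the mutual information between the auxiliary variable and the state. This already implies a bounded high SNR loss for Rayleigh fading. The simulation bounds were sharpened in [14]–[17], and a redundancy of $\frac12\log n$ was established for $n$-fold nonsingular channels [15]. These results concern the simulation of a prescribed conditional law, whereas a capacity converse must cover all inputs and account for the noise. To the best of our knowledge, neither the high SNR constant nor the low SNR leading term has been determined.

In this paper, we determine both. Our contributions are as follows:

- For one receive antenna, we find the capacity up to $o(1)$ at high SNR (Theorem 1).
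- We prove that the worst-case loss relative to full CSI is exactly $\kappa=0.2073\ldots$ nat, or $0.90$ dB, and we give a scalar precoder that never loses more (Theorem 2).
- We find the leading term of the capacity at low SNR for any number of antennas (Theorem 3). For Rayleigh, Rician and Nakagami fading, it is $\frac14$ of the full-CSI value.
- For Rayleigh multiple-input multiple-output (MIMO) channels with $N\le M$, we find the total high SNR loss to within an absolute constant (Theorem 4).

Section II describes the model. Sections III and IV treat high and low SNR, Section V considers large arrays, and Section VI concludes. Most proofs are given in the appendices.

*Notation:* Boldface letters denote vectors and matrices, and $(\cdot)^H$ is the Hermitian transpose. Discrete, binary and differential entropies are written $\mathsf H$, $\mathsf H_b$ and $h$, and are measured in nats. We write $\mathbb E[X;A]=\mathbb E[X1_A]$. The Lebesgue measure of $I$ is $|I|$, and $\gamma$ is Euler's constant. Throughout, $\Omega$ is a unit-mean exponential variable, independent of the channel and the signal. It satisfies $\mathbb E\ln\Omega=-\gamma$, $\operatorname{Var}(\ln\Omega)=\pi^2/6$ and $\mathbb E|\ln\Omega|\le2$.

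## II. Signal and System Models

### A. Fading Channel With Causal Transmitter CSI

We consider a link with $M$ transmit and $N$ receive antennas,
$$\mathbf y=\mathbf H\mathbf x+\mathbf v,\qquad \mathbf v\sim\mathcal{CN}(\mathbf 0,\mathbf I_N).$$
The matrix $\mathbf H$ and the noise are mutually independent and i.i.d. over channel uses. The transmitter observes the current and past channel matrices, while the receiver knows only their law. The input power, averaged over time, messages and fading, is at most $\rho$. The capacity is [7]–[9]
$$C(\rho)=\sup\left\{I(U;\mathbf y):\ U\text{ independent of }\mathbf H,\ \ \mathbf x=\mathbf x(U,\mathbf H),\ \ \mathbb E\|\mathbf x\|^2\le\rho\right\}.\tag{1}$$
We write $\mathbf s=\mathbf H\mathbf x$ for the noiseless received signal, $\mathbf W=\mathbf H\mathbf H^H$, and $G=\lambda_{\max}(\mathbf W)$.

### B. The Full-CSI Benchmark

Revealing $\mathbf H$ to the receiver gives $C(\rho)\le C_{\rm full}(\rho)$, where $C_{\rm full}$ is the water-filling capacity [2], [3]. At high SNR we make the following assumption:

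**(A)** $N\le M$, and $\mathbb E|\ln\lambda_i(\mathbf W)|<\infty$ for $i=1,\dots,N$.

The least energy that produces $\mathbf s$ is then $c(\mathbf s,\mathbf H)=\mathbf s^H\mathbf W^{-1}\mathbf s$, and
$$C_{\rm full}(\rho)=N\ln(\rho/N)+\mathbb E\ln\det\mathbf W+o(1),\qquad\rho\to\infty.\tag{2}$$
The *high SNR loss* is $\Delta=\lim_{\rho\to\infty}[C_{\rm full}(\rho)-C(\rho)]$. We show below that the limit exists.

*Remark 1:* This loss is caused by causality. With noncausal CSI, the auxiliary variable $\mathbf s\sim\mathcal{CN}(\mathbf 0,\frac\rho N\mathbf W)$ achieves $I(\mathbf s;\mathbf y)-I(\mathbf s;\mathbf H)\ge h(\mathbf s|\mathbf H)-h(\mathbf v)$ [13], which matches (2).

## III. High SNR Analysis

In this section, we first remove the noise from (1). We then solve the resulting problem for one receive antenna.

### A. Reduction to a Noise-Free Problem

A *quantized strategy* is a pair $(U,\mathbf s)$ in which $U$ is independent of $\mathbf H$, and $\mathbf s=\mathbf s(U,\mathbf H)$ takes countably many values for each value of $U$. Its value is
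$$J=h(\mathbf s)-\mathsf H(\mathbf s|U)-\mathbb E\,c(\mathbf s,\mathbf H)-N\ln\pi,\tag{3}$$
where all terms are required to be finite. Let $J^*$ be the supremum of $J$. Scaling $\mathbf s$ by a constant shows that the supremum may be restricted to $\mathbb E\,c=N$.

Let $p(\mathbf s|\mathbf H)$ be the $\mathcal{CN}(\mathbf 0,\mathbf W)$ density and $p(\mathbf s)=\mathbb E\,p(\mathbf s|\mathbf H)$. Define
$$m(\mathbf s)=\sup_B\ \mathbb P(B)\exp\big(\mathbb E[\ln p(\mathbf s|\mathbf H)\mid B]\big),$$
where $B$ ranges over the events of positive probability determined by $\mathbf H$.

**Proposition 1.** *Assume (A). Draw $\mathbf s$ from $p(\cdot|\mathbf H)$, and let $\zeta=c(\mathbf s,\mathbf H)+\ln\det\mathbf W-\ln\Omega$. Then*
$$-\ln\int m(\mathbf s)\,d\mathbf s\ \le\ \mathbb E\ln\det\mathbf W-J^*\ \le\ h(\zeta|\mathbf s)-\gamma.\tag{4}$$
*The left-hand side is nonnegative, and it is positive unless $\mathbf W$ is almost surely constant.*

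*Proof:* See Appendix B. ∎

The right inequality uses the Poisson functional representation of [12], and is a version of the functional-information bounds in [16], [17]. The left inequality is related to the level-set bounds of [12], [14], [15], but it does not fix the conditional law of the signal.

**Proposition 2.** *Under (A), $C(\rho)\ge N\ln(\rho/N)+J^*$ for every $\rho$, and the difference tends to zero as $\rho\to\infty$. Hence, $\Delta=\mathbb E\ln\det\mathbf W-J^*$.*

*Proof:* See Appendix C. ∎

Expression (3) displays the tradeoff faced by the transmitter. Adapting $\mathbf s$ to the channel saves energy, but each nat of adaptation, measured by $\mathsf H(\mathbf s|U)$, costs one nat of rate. Channel inversion is the extreme case $\mathsf H(\mathbf s|U)=0$.

### B. One Receive Antenna

Let $N=1$, so that $G=\|\mathbf H\|^2$, and let $g(\nu)$, $0<\nu<1$, be the quantile function of $G$. For an integrable function $\varphi$ on $(0,1)$ and a set $I\subseteq(0,1)$ with $|I|>0$, put
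$$f_I(t)=|I|\exp\left(-\frac1{|I|}\int_I\Big(\varphi(\nu)+\frac t{g(\nu)}\Big)d\nu\right),\qquad t>0.$$

**Theorem 1.** *If $N=1$ and $\mathbb E|\ln G|<\infty$, then $C(\rho)=\ln\rho+\chi+o(1)$ as $\rho\to\infty$, where*
$$\chi=\inf_{\varphi\in L^1(0,1)}\left\{\int_0^1\varphi(\nu)\,d\nu+\ln\int_0^\infty\sup_{I\text{ interval}}f_I(t)\,dt\right\}.\tag{5}$$

*Proof:* See Appendix D. ∎

The objective in (5) is convex, and the unknown is one function of one real variable. If $G$ takes $n$ values, the program has $n$ variables. The proof also gives asymptotically optimal strategies: the code symbol selects a partition of the gains into intervals, together with one received amplitude for each interval.

The worst case of (5) can be evaluated. Define
$$\kappa=\min_{\omega>0}\left\{1+\ln\frac{2\sinh(\omega/2)}{\omega^2}\right\}=0.2073\ldots\tag{6}$$
The minimizer $\omega=3.830\ldots$ is the positive root of $\tanh(\omega/2)=\omega/4$.

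**Theorem 2.** *If $N=1$ and $\mathbb E|\ln G|<\infty$, then $\Delta\le\kappa$, and $\Delta>0$ unless $G$ is constant. If $\ln G$ is uniform on $[0,L]$, then $\Delta\ge-\ln(e^{-\kappa}+2/L)$. Consequently, the supremum of $\Delta$ over all fading laws equals $\kappa$.*

*Proof:* See Appendix E. ∎

The precoder behind Theorem 2 rounds the gain to a grid with a spacing of $16.6$ dB and inverts the rounded gain. The data are carried by the phase and by the *offset of the grid*. This is a multiplicative counterpart of the lattice strategies of [11], and $\kappa$ plays the role of their $0.254$ bit. A small modification gives a guarantee at finite SNR.

**Corollary 1.** *If $N=1$ and $\mathbb E\ln(1+G)<\infty$, then $C_{\rm full}(\rho)-C(\rho)\le\kappa+1/e$ for every $\rho$. This is less than $0.83$ bit.*

*Proof:* See Appendix E. ∎

### C. Numerical Illustrations

For scalar Rayleigh fading, Theorem 2 gives $C(\rho)=\ln\rho-\gamma-\Delta+o(1)$, where $\Delta$ is positive and corresponds to at most $0.90$ dB. With $M\ge2$ transmit antennas, channel inversion loses $\psi(M)-\ln(M-1)$ nats, where $\psi$ is the digamma function. This amounts to $1.84$, $1.00$ and $0.68$ dB for $M=2,3,4$. Thus, the logarithmic precoder outperforms inversion for $M\le3$, although it does not use the fading law.

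## IV. Low SNR Analysis

We now let $\rho\to0$, with arbitrary fixed $M$ and $N$. Assumption (A) is not needed.

**Theorem 3.** *Suppose that $-\ln\mathbb P(G\ge g)=(b+o(1))g^\alpha$ as $g\to\infty$, for some $\alpha,b>0$. Then*
$$C(\rho)=(k_\alpha+o(1))\,\rho\left(\frac{\ln(1/\rho)}b\right)^{1/\alpha},\qquad k_\alpha=\max_{0\le x\le1}x^{1/\alpha}(1-x)=\frac{\alpha}{(1+\alpha)^{1+1/\alpha}}.\tag{7}$$

*Proof:* See Appendix F. ∎

**Corollary 2.** *If $\mathbf H$ has i.i.d. $\mathcal{CN}(0,1)$ entries, then $C(\rho)=(\frac14+o(1))\,\rho\ln(1/\rho)$.*

*Proof:* Since $|H_{11}|^2\le G\le\|\mathbf H\|_F^2$, we have $\alpha=b=1$. ∎

For this channel, $C_{\rm full}(\rho)\sim\rho\ln(1/\rho)$ [18], so the missing receiver CSI costs a factor of four, or $6$ dB. Rician and Nakagami fading also have $\alpha=1$. This differs from the wideband model of [10], where there is no first-order loss.

The factor can be understood as follows. Suppose that pulses are sent only when $G\ge x\ln(1/\rho)$. A larger $x$ makes each pulse cheaper. However, a scheduled pulse is then sent with probability only about $\rho^x$, and the receiver cannot foresee when. This uncertainty consumes a fraction $x$ of the information in the pulse position. The rate is therefore proportional to $x(1-x)$, and the converse shows that no other strategy does better.

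## V. Extension to Large-Scale MIMO Systems

We return to high SNR and ask how the loss depends on the array sizes.

**Theorem 4.** *If $\mathbf H$ has i.i.d. $\mathcal{CN}(0,1)$ entries and $1\le N\le M$, then*
$$C(\rho)=N\ln\frac\rho N+\sum_{k=M-N+1}^M\psi(k)-\Delta+o(1),\qquad -3\le\Delta-\frac12\ln\Big(1+\frac{N^2}M\Big)\le2.$$

*Proof:* See Appendix G. ∎

For a fixed ratio $M/N$, the loss summed over all streams is $\frac12\ln N+O(1)$. It stays bounded if and only if $N=O(\sqrt M)$. By comparison, channel inversion with $M>N$ loses $\sum_{k=M-N+1}^M\psi(k)-N\ln(M-N)$ nats, which is linear in $N$ at a fixed ratio. For $M=128$ and $N=64$, inversion loses about $24.7$ nats, whereas $\Delta\le3.75$ nats.

## VI. Conclusions

We determined the asymptotic capacity of fading channels whose state is known causally to the transmitter only. For one receive antenna, the high SNR constant is the value of a convex program, and the worst-case loss relative to full CSI is $0.299\ldots$ bit. For Rayleigh MIMO channels, the loss grows logarithmically with the array size. At low SNR, exactly one quarter of the Rayleigh full-CSI capacity remains. The exact capacity at intermediate SNR and the high SNR constant for $N>M$ are not determined here.

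## Appendix A: Useful Results

**Lemma 1** (Subtractive dither [19]). *Let $\mathbf z\in\mathbb R^n$ be a function of $(U,\mathbf H)$ with $\mathbb E\ln(1+\|\mathbf z\|)<\infty$. Let $Q$ round to the nearest point of $K\mathbb Z^n$, and let $\mathbf d$ be uniform on $[-K/2,K/2)^n$ and independent of $(U,\mathbf H)$. Put $\mathbf z'=Q(\mathbf z+\mathbf d)-\mathbf d$. Then $\mathbf z'-\mathbf z$ is uniform on the same cube and independent of $(U,\mathbf H)$, and*
$$\mathsf H(\mathbf z'|U,\mathbf d)=h(\mathbf z'|U)-n\ln K.$$

**Lemma 2** (I-MMSE relation [20]). *If $\mathbb E\|\mathbf s\|^2<\infty$ and $\mathbf y_t=\sqrt t\,\mathbf s+\mathbf v$, then*
$$I(\mathbf s;\mathbf y_1)=\int_0^1\mathbb E\|\mathbf s-\mathbb E[\mathbf s|\mathbf y_t]\|^2dt.$$

**Lemma 3** (Bartlett decomposition [21]). *Let $\mathbf H$ have i.i.d. $\mathcal{CN}(0,1)$ entries, with $N\le M$. Let $D_i$ be the $i$th leading principal minor of $\mathbf W$, with $D_0=1$. The ratios $D_i/D_{i-1}$ are independent and $\mathrm{Gamma}(M-i+1,1)$ distributed.*

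Under (A), $\mathbb E\,c(\mathbf s,\mathbf H)<\infty$ implies $\mathbb E\ln(1+\|\mathbf s\|^2)<\infty$, because $\|\mathbf s\|^2\le Gc$. Hence, none of the differential entropies below equals $+\infty$.

## Appendix B: Proof of Proposition 1

### A. Left Inequality

Take a quantized strategy and fix $U=u$. Each value $\mathbf s_j$ is used on an event $B_j$ determined by $\mathbf H$, and
$$\ln\mathbb P(B_j)+\mathbb E[\ln p(\mathbf s_j|\mathbf H)\mid B_j]\le\ln m(\mathbf s_j).$$
Averaging over $j$ and $u$, and using the independence of $U$ and $\mathbf H$, gives
$$-\mathsf H(\mathbf s|U)-\mathbb E\,c-\mathbb E\ln\det\mathbf W-N\ln\pi\le\mathbb E\ln m(\mathbf s).$$
By Jensen's inequality, $h(\mathbf s)+\mathbb E\ln m(\mathbf s)\le\ln\int m$. This proves the left inequality of (4).

Jensen's inequality also gives $m(\mathbf s)\le\sup_B\mathbb E[p(\mathbf s|\mathbf H);B]=p(\mathbf s)$, so $\int m\le1$. Suppose that $m(\mathbf s)=p(\mathbf s)<\infty$. Since $p(\mathbf s|\mathbf H)>0$, a maximizing sequence has $\mathbb P(B)\to1$. Fatou's lemma then yields $\exp\mathbb E\ln p(\mathbf s|\mathbf H)\ge\mathbb E\,p(\mathbf s|\mathbf H)$, which forces $p(\mathbf s|\mathbf H)$ to be almost surely constant. If this holds for almost every $\mathbf s$, then $\mathbf W$ is constant.

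### B. Right Inequality

Let $U=\{(\mathbf s_k,\tau_k)\}$ be a Poisson process of unit intensity on $\mathbb C^N\times(0,\infty)$. Select the point $(\mathbf s,\tau)$ that minimizes $\tau_k/p(\mathbf s_k|\mathbf H)$. Given $\mathbf H$, the points $(\mathbf s_k,\tau_k/p(\mathbf s_k|\mathbf H))$ form a Poisson process of intensity $p(\mathbf s|\mathbf H)\,d\mathbf s\,d\tau$. Hence, $\mathbf s\sim p(\cdot|\mathbf H)$ and $\tau=p(\mathbf s|\mathbf H)\,\Omega$.

Let $r$ be the joint density of $(\mathbf s,\tau)$. By Campbell's formula, $\Sigma=\sum_kr(\mathbf s_k,\tau_k)$ has mean one. Gibbs' inequality with the probabilities $r(\mathbf s_k,\tau_k)/\Sigma$ gives
$$\mathsf H(\mathbf s|U)\le h(\mathbf s,\tau)+\mathbb E\ln\Sigma\le h(\mathbf s)+h(\ln\tau|\mathbf s)+\mathbb E\ln\tau.$$
Now, $\ln\tau=-\zeta-N\ln\pi$ and $\mathbb E\zeta=\mathbb E\,c+\mathbb E\ln\det\mathbf W+\gamma$. Substitution into (3) yields $J\ge\mathbb E\ln\det\mathbf W+\gamma-h(\zeta|\mathbf s)$, as required.

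All terms are finite. Indeed, the Laplace law maximizes entropy for a given absolute moment, so
$$h(\ln\Omega)\le h(\zeta|\mathbf s)\le\ln\big(2e\,(N+2+\mathbb E|\ln\det\mathbf W|)\big).\tag{8}$$

## Appendix C: Proof of Proposition 2

### A. Achievability

Take a quantized strategy with $\mathbb E\,c=N$, and produce the received signal $\sqrt{\rho/N}\,\mathbf s$. The power is $\rho$, and
$$I(U;\mathbf y)=I(\mathbf s;\mathbf y)-I(\mathbf s;\mathbf y|U)\ge N\ln\frac\rho N+h(\mathbf s)-N\ln(\pi e)-\mathsf H(\mathbf s|U)=N\ln\frac\rho N+J.$$

### B. Converse When $\mathbb E\operatorname{tr}\mathbf W^{-1}<\infty$

Take any strategy in (1). Apply Lemma 1 to $\mathbf s\in\mathbb R^{2N}$, obtaining $\mathbf s'=\mathbf s+\mathbf w$, and put $U'=(U,\mathbf d)$. Then $(U',\mathbf s')$ is a quantized strategy, with
$$h(\mathbf s')-\mathsf H(\mathbf s'|U')=I(U;\mathbf s+\mathbf w)+h(\mathbf w)$$
and
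$$\mathbb E\,c(\mathbf s',\mathbf H)\le\rho':=\rho+\tfrac{K^2}6\mathbb E\operatorname{tr}\mathbf W^{-1}.$$
Scaling $\mathbf s'$ by $\sqrt{N/\rho'}$ and using the definition of $J^*$, we obtain
$$I(U;\mathbf s+\mathbf w)+h(\mathbf w)-h(\mathbf v)\le J^*+N\ln(\rho'/N).$$
On the other hand,
$$I(U;\mathbf s+\mathbf v)\le I(U;\mathbf s+\mathbf v+\mathbf w)+I(U;\mathbf w\mid\mathbf s+\mathbf v+\mathbf w)\le I(U;\mathbf s+\mathbf w)+h(\mathbf v+\mathbf w)-h(\mathbf v).$$
The last step uses data processing, and bounds the conditional term by $I(\mathbf w;U,\mathbf s,\mathbf v+\mathbf w)=I(\mathbf w;\mathbf v+\mathbf w)$. Therefore,
$$C(\rho)\le N\ln(\rho'/N)+J^*+h(\mathbf v+\mathbf w)-h(\mathbf w).$$
The last difference is the entropy added to a uniform vector on the unit cube by the noise $\mathbf v/K$, and it vanishes as $K\to\infty$. Letting first $\rho\to\infty$ and then $K\to\infty$ proves the claim.

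### C. Converse in General

Let $A$ be the event that all eigenvalues of $\mathbf W$ lie in $[1/K,K]$, and let $a=\mathbb P(A)$. We may assume $0<a<1$. A subscript $A$ or $A^c$ refers to the corresponding conditional fading law. Since $U$ is independent of $\mathbf H$, we have $I(U;\mathbf y)\le I(U;\mathbf y|1_A)$, and so
$$C(\rho)\le a\,C_A(\rho/a)+(1-a)\,C_{A^c}(\rho/(1-a)).$$
We apply the preceding converse on $A$ and (2) on $A^c$, which gives
$$\limsup_{\rho\to\infty}\,[C(\rho)-N\ln(\rho/N)]\le aJ_A^*+\mathbb E[\ln\det\mathbf W;A^c]+N\mathsf H_b(a).\tag{9}$$

Next, combine independent quantized strategies for $A$ and $A^c$. We have $h(\mathbf s)\ge h(\mathbf s|1_A)$ and $\mathsf H(\mathbf s|U)\le\mathsf H_b(a)+\mathsf H(\mathbf s|U,1_A)$. Thus,
$$J^*\ge aJ_A^*+(1-a)J^*_{A^c}-\mathsf H_b(a).$$
By (4) and (8),
$$(1-a)J^*_{A^c}\ge\mathbb E[\ln\det\mathbf W;A^c]-(1-a)\ln\Big(2e\Big(N+2+\frac{\mathbb E|\ln\det\mathbf W|}{1-a}\Big)\Big).$$
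The right-hand side tends to zero as $K\to\infty$. Consequently,
$$\limsup_{K\to\infty}aJ_A^*\le J^*.\tag{10}$$
Letting $K\to\infty$ in (9) completes the proof.

## Appendix D: Proof of Theorem 1

By Proposition 2, it suffices to show that $J^*=\chi$.

### A. The Inequality $J^*\le\chi$

Take a quantized strategy and let $T=|s|^2$. Then $h(s)\le h(T)+\ln\pi$ and $\mathsf H(s|U)\ge\mathsf H(T|U)$.

Given $U=u$, the quantile function of $T$ takes values $t_j$ on disjoint intervals $I_j$ of total length one. By the rearrangement inequality, $\mathbb E[T/G\mid U=u]\ge\sum_jt_j\int_{I_j}d\nu/g(\nu)$. Hence, for any $\varphi$,
$$-\mathsf H(T|U=u)-\mathbb E[T/G\mid U=u]-\int_0^1\varphi\ \le\ \sum_j|I_j|\ln f_{I_j}(t_j)\ \le\ \mathbb E\Big[\ln\sup_If_I(T)\,\Big|\,U=u\Big].$$
We average over $u$, add $h(T)$, and apply Jensen's inequality. This gives $J\le\int\varphi+\ln\int\sup_If_I$.

### B. Finitely Many Gains

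Suppose that $g$ equals $g_i$ on consecutive intervals $I_1,\dots,I_n$ of lengths $p_i$. Call a union $B$ of consecutive $I_i$ a *block*. Take $\varphi=\varphi_i$ on $I_i$, and let $\varphi_B$ and $\mu_B$ be the averages of $\varphi$ and $1/g$ over $B$. Then $f_B(t)=|B|e^{-\varphi_B-t\mu_B}$. We assume that the $\mu_B$ are distinct, which holds for generic values $g_i$.

First, the supremum over intervals is attained by a block. To see this, fix $t$ and let $\beta=\ln\max_Bf_B(t)$. The function
$$(x,y)\mapsto(y-x)\ln(y-x)-\int_x^y(\varphi+t/g+\beta)\,d\nu$$
is convex on each set $(\bar I_i\times\bar I_j)\cap\{x\le y\}$. It is nonpositive at the vertices, and hence everywhere.

The objective in (5) therefore equals
$$F(\varphi)=\sum_ip_i\varphi_i+\ln Z,\qquad Z=\int_0^\infty\max_Bf_B(t)\,dt.$$
It is unchanged when a constant is added to $\varphi$. Also, $F(\varphi)\ge\sum_ip_i\varphi_i-\varphi_j+\ln(p_jg_j)$ for every $j$. Hence, $F$ has a minimizer, which we normalize so that $Z=1$.

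At this minimizer, $q=\max_Bf_B$ is a probability density. The maximizing block is unique for all but finitely many $t$. Let $R_B$ be the set where it is $B$, and let $q_B=\int_{R_B}q$. Differentiating under the integral sign, the condition $\partial F/\partial\varphi_i=0$ becomes
$$\sum_{B\supseteq I_i}\frac{q_B}{|B|}=1,\qquad i=1,\dots,n.\tag{11}$$
Regard each block as an arc from its left endpoint to its right endpoint. Subtracting consecutive equations in (11) shows that the numbers $q_B/|B|$ form a unit flow from $0$ to $1$. The graph is acyclic, so this flow is a convex combination of paths. Each path is a partition into blocks. We thus obtain a random partition that contains $B$ with probability $q_B/|B|$.

Let $U$ consist of this partition, a uniform phase $\Theta$, and independent variables $T_B$ with densities $q1_{R_B}/q_B$ (for $q_B>0$). When the gain falls in block $B$ of the partition, set $s=\sqrt{T_B}\,e^{j\Theta}$.

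Block $B$ is then used with probability $q_B$, so $|s|^2$ has density $q$. It follows that
$$h(s)=h(q)+\ln\pi,\qquad\mathsf H(s|U)\le-\sum_Bq_B\ln|B|,\qquad\mathbb E\,c=\sum_B\mu_B\int_{R_B}t\,q(t)\,dt.$$
On $R_B$ we have $-\ln q(t)=-\ln|B|+\varphi_B+t\mu_B$. Using (11), we conclude that
$$J\ge\sum_Bq_B\varphi_B=\sum_ip_i\varphi_i=\min F.\tag{12}$$

### C. General Gains

Let $A=\{1/K\le G\le K\}$, which we identify with a quantile interval of length $a$. Fix $\varepsilon>0$. On $A$, choose a step function $G'$ of $G$, with finitely many generic values, such that $G\le G'\le e^\varepsilon G$.

Apply Part B to the law of $G'$ given $A$. Let $\varphi'$ be the normalized minimizer, $q$ the associated density, and $F'$ the minimum. Scaling the strategy in (12) by $e^{-\varepsilon/2}$ shows that $J_A^*\ge F'-\varepsilon$.

Let $\varphi$ equal $\varphi'$ on $A$, after the affine change of variable, and $\ln g$ elsewhere. For every interval $I$,
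$$f_I(t)\le f_{I\cap A}(t)+f_{I\setminus A}(t)\le a\,q(t)+\int_{A^c}\frac{e^{-t/g(\nu)}}{g(\nu)}\,d\nu,$$
where null sets contribute zero. The first step is the weighted arithmetic–geometric mean inequality. The second uses $G\le G'$ on $A$ and Jensen's inequality on $A^c$. The right-hand side has integral one, so
$$\chi\le\int_0^1\varphi=aF'+\mathbb E[\ln G;A^c]\le aJ_A^*+\varepsilon+\mathbb E[\ln G;A^c].$$
Letting $\varepsilon\to0$ and $K\to\infty$, and using (10), gives $\chi\le J^*$.

## Appendix E: Proofs of Theorem 2 and Corollary 1

### A. The Logarithmic Precoder

Let $\sigma(\omega)=\sinh(\omega/2)/(\omega/2)$, so that $\kappa=\min_\omega\{1+\ln(\sigma(\omega)/\omega)\}$, and fix the minimizing $\omega$. Let $V>0$ be a function of $\mathbf H$ with $\mathbb E|\ln V|<\infty$. Apply Lemma 1 to $\ln V$, with step $\omega$ and dither $d$, and call the output $\Xi$. Put
$$U=(d,\Theta),\qquad z=\big(e^\Xi/\sigma(\omega)\big)^{1/2}e^{j\Theta},$$
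where $\Theta$ is an independent uniform phase. By Lemma 1, $\mathbb E[|z|^2\mid\mathbf H]=V$ and $\mathsf H(z|U)=h(\Xi)-\ln\omega$. A change of variables gives $h(z)=\ln\pi+h(\Xi)+\mathbb E\ln V-\ln\sigma(\omega)$. Thus,
$$h(z)-\mathsf H(z|U)=\mathbb E\ln V+\ln(\pi e)-\kappa.\tag{13}$$
With $V=G$ and $s=z$, we get $J=\mathbb E\ln G-\kappa$, i.e., $\Delta\le\kappa$. The positivity of $\Delta$ follows from Proposition 1.

### B. Sharpness

Let $\ln G$ be uniform on $[0,L]$. Choose $\varphi=\ln g$ in (5) and substitute $t=e^\tau$. An interval $I$ corresponds to an interval of log-gains, with some length $\omega$ and midpoint $x$. Then
$$e^\tau f_I(e^\tau)=\frac\omega L\exp\big(\tau-x-e^{\tau-x}\sigma(\omega)\big)\le\frac{\omega}{eL\,\sigma(\omega)}\le\frac{e^{-\kappa}}L.$$
The range $\tau\in[0,L]$ therefore contributes at most $e^{-\kappa}$ to the integral in (5).

For the other values of $\tau$, Jensen's inequality bounds $e^\tau f_I(e^\tau)$ by the density of $\ln G+\ln\Omega$. This variable lies outside $[0,L]$ with probability at most $\mathbb E|\ln\Omega|/L\le2/L$. Hence, $\chi\le\mathbb E\ln G+\ln(e^{-\kappa}+2/L)$, which completes the proof of Theorem 2.

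### C. Finite SNR

Let $r=r(G)$ be the received SNR under water-filling, so that $C_{\rm full}=\mathbb E\ln(1+r)$. Take $V=r+e$ and $s=\sqrt{r/V}\,z$, which meets the power constraint. As in [22], we bound $h(z|y)$ by the entropy of a Gaussian error with the same power as $z-y$. By (13),
$$I(U;y)\ge I(z;y)-\mathsf H(z|U)\ge\mathbb E\ln V-\kappa-\ln\big(1+\mathbb E(\sqrt V-\sqrt r)^2\big).$$
Since $\ln x\le x/e$, the last logarithm is at most $1/e+\mathbb E(\sqrt V-\sqrt r)^2/e$. Moreover,
$$\frac{(\sqrt V-\sqrt r)^2}e=\frac e{(\sqrt V+\sqrt r)^2}\le\frac e{e+4r}\le\frac1{1+r}\le\ln\frac{r+e}{r+1},$$
where the last step uses $\ln(1+(e-1)x)\ge x$ on $[0,1]$. Therefore, $I(U;y)\ge\mathbb E\ln(1+r)-\kappa-1/e$.

## Appendix F: Proof of Theorem 3

Put $\ell=\ln(1/\rho)$, $g_\ell=(\ell/b)^{1/\alpha}$ and $\mathcal E=\rho g_\ell$. We must show that $C(\rho)/\mathcal E\to k_\alpha$. Throughout, $\delta>0$ is small and fixed while $\rho\to0$. The constants in $O(\cdot)$ do not depend on $\delta$.

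### A. Achievability

Fix $x\in(0,1-\delta)$. Let $\theta=x^{1/\alpha}g_\ell$ and $p_0=\mathbb P(G\ge\theta)=e^{-x\ell+o(\ell)}$. Let $U$ be Bernoulli with mean $q=\rho\theta/(p_0\ell)$, which tends to zero. If $U=1$ and $G\ge\theta$, transmit along the strongest eigenmode so that $\|\mathbf s\|^2=\ell$. Otherwise, transmit nothing. The power is at most $qp_0\ell/\theta=\rho$.

Consider the event $\|\mathbf y\|^2>(1-\delta)\ell$. Given $U=1$, its probability is $p_1\ge(1-o(1))p_0$. Its unconditional probability is
$$\bar p\le qp_0+\mathbb P(\|\mathbf v\|^2>(1-\delta)\ell)=e^{-(1-\delta)\ell+o(\ell)}.$$
The binary relative entropy satisfies $d(p_1\|\bar p)\ge p_1(\ln(p_1/\bar p)-1)$. Hence,
$$I(U;\mathbf y)\ge q\,d(p_1\|\bar p)\ge\big(x^{1/\alpha}(1-\delta-x)-o(1)\big)\mathcal E.$$
Letting $\delta\to0$ and optimizing $x$ gives the lower bound.

### B. Converse

*Step 1: Truncation.* Let $\Lambda=bG^\alpha$, $A=\{\Lambda\le2\ell\}$ and $\epsilon=\mathbb P(A^c)=e^{-2\ell+o(\ell)}$. As in Appendix C, $I(U;\mathbf y)\le I(U;\mathbf y|1_A)$. On $A^c$, reveal $\mathbf H$ to the receiver. The contribution of $A^c$ is then at most
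$$N\,\mathbb E[\ln(1+G);A^c]+N\epsilon\ln(1+\rho/\epsilon)\le O(\epsilon^{3/4})+N\rho=o(\mathcal E),$$
where we used Hölder's inequality.

We may therefore work under the conditional law given $A$. With $R=\|\mathbf s\|^2\le G\|\mathbf x\|^2$, we have
$$\mathbb E\|\mathbf x\|^2\le(1+o(1))\rho,\qquad\mathbb ER=O(\mathcal E),\qquad\mathbb P(\Lambda\ge r\mid U)\le e^{-r+o(\ell)},\tag{14}$$
where the last bound is uniform in $r\ge0$.

*Step 2: Decomposition.* Let $\mathbf y_t=\sqrt t\,\mathbf s+\mathbf v$, and define
$$P_t\mathbf z=\mathbb E[\mathbf z|\mathbf y_t,U]-\mathbb E[\mathbf z|\mathbf y_t].$$
This is an orthogonal projection in $L^2$, and it annihilates every function of $\mathbf y_t$. We apply Lemma 2 with and without conditioning on $U$ to obtain
$$I(U;\mathbf y)=\int_0^1\mathbb E\|P_t\mathbf s\|^2dt\le O(\delta\mathcal E)+\int_\delta^1\mathbb E\|P_t\mathbf s\|^2dt.\tag{15}$$
Let $\ell'=(1+3\delta)\ell$. For each $t\in[\delta,1]$, write $\mathbf s=\mathbf s_{\rm hi}+\mathbf s_{\rm mid}+\mathbf s_{\rm lo}$, where the three terms are the restrictions of $\mathbf s$ to the events
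$$\{tR>\ell'\},\qquad\{\Lambda-\delta\ell<tR\le\ell'\},\qquad\{tR\le\min(\Lambda-\delta\ell,\ell')\}.$$
We will show that $\mathbf s_{\rm hi}$ can be estimated without $U$, while $\mathbf s_{\rm lo}$ cannot be estimated even with $U$.

*Step 3: The middle part.* With $\lambda=(\Lambda-\delta\ell)^+$,
$$\int_0^1\|\mathbf s_{\rm mid}\|^2dt=(\min(R,\ell')-\lambda)^+\le R\,(1-\lambda/\ell')^+\le\|\mathbf x\|^2\,G\,(1-\lambda/\ell')^+.$$
Writing $x=\Lambda/\ell$, we have $G(1-\lambda/\ell')^+\le g_\ell\,x^{1/\alpha}(1+4\delta-x)^+$. Maximizing over $x$ and using (14) gives
$$\int_\delta^1\mathbb E\|P_t\mathbf s_{\rm mid}\|^2dt\le\big((1+4\delta)^{1+1/\alpha}k_\alpha+o(1)\big)\mathcal E.\tag{16}$$

*Step 4: The low part.* Let $r_j=j\delta\ell/4$ for $0\le j\le8/\delta$. Let $E_j$ be the part of the third event on which $r_j\le tR<r_j+\delta\ell/4$. On $E_j$ we have $\Lambda\ge r_j+\delta\ell$, so (14) gives
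$$\mathbb P(E_j|U)\le e^{-r_j-\delta\ell+o(\ell)}.\tag{17}$$
By the conditional Cauchy–Schwarz inequality,
$$\mathbb E\|P_t(\mathbf s1_{E_j})\|^2\le\mathbb E\big\|\mathbb E[\mathbf s1_{E_j}|\mathbf y_t,U]\big\|^2\le\mathbb E\big[R\,1_{E_j}\,\mathbb P(E_j|\mathbf y_t,U)\big].\tag{18}$$

Call $u$ *regular* if $\mathbb P(R\le1|U=u)\ge\frac12$. For regular $u$, the conditional density of $\mathbf y_t$ is at least $\frac12\pi^{-N}e^{-(\|\mathbf y_t\|+1)^2}$. The noise density is at most $\pi^{-N}$. Bayes' rule thus gives
$$\mathbb P(E_j|\mathbf y_t,U=u)\le2\,\mathbb P(E_j|U=u)\,e^{(\|\mathbf y_t\|+1)^2}.$$
On $E_j\cap\{\|\mathbf v\|\le\ell^{1/4}\}$, the exponent is at most $r_j+\delta\ell/4+o(\ell)$. By (17), the posterior probability is then $o(1)$. The event $\|\mathbf v\|>\ell^{1/4}$ is independent of $R$ and has probability $o(1)$. Hence, regular values contribute $o(\mathcal E)$ to (18).

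By Markov's inequality, $U$ is irregular with probability at most $2\,\mathbb ER$. On $E_j$ we have $R\le2\ell/\delta$. By (17), irregular values contribute at most $2\,\mathbb ER\cdot(2\ell/\delta)e^{-\delta\ell+o(\ell)}=o(\mathcal E)$.

These bounds are uniform in $t\in[\delta,1]$, and the number of events $E_j$ is fixed. Therefore,
$$\int_\delta^1\mathbb E\|P_t\mathbf s_{\rm lo}\|^2dt=o(\mathcal E).\tag{19}$$

*Step 5: The high part.* Let $\mathcal D=\{\|\mathbf y_t\|^2>(1+2\delta)\ell\}$ and $\hat{\mathbf s}=t^{-1/2}\mathbf y_t1_{\mathcal D}$. Since $P_t\hat{\mathbf s}=\mathbf 0$, we have $\mathbb E\|P_t\mathbf s_{\rm hi}\|^2\le\mathbb E\|\mathbf s_{\rm hi}-\hat{\mathbf s}\|^2$. We bound this mean-squared error conditionally on $\mathbf s$, in four cases.

1. If $tR>\ell'$, it is at most $R\,\mathbb P(\mathcal D^c|\mathbf s)+N/t=o(1)R$.
2. If $(1+\delta)\ell<tR\le\ell'$, it is at most $R+N/t\le2R$. This case requires $R>\ell$, so it occurs for a set of $t$ of length at most $2\delta\ell/R\le2\delta$.
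3. If $1<tR\le(1+\delta)\ell$, then $\mathcal D$ requires $\|\mathbf v\|\ge(\sqrt{1+2\delta}-\sqrt{1+\delta})\sqrt\ell$. The error is $o(1)/t\le o(1)R$.
4. If $tR\le1$, then $\mathcal D$ requires $\|\mathbf v\|\ge\sqrt{(1+2\delta)\ell}-1$. The error is at most $\delta^{-1}e^{-(1+2\delta)\ell+o(\ell)}=o(\rho)$.

All four bounds are uniform in $\mathbf s$ and $t$. Thus,
$$\int_\delta^1\mathbb E\|P_t\mathbf s_{\rm hi}\|^2dt\le O(\delta\mathcal E)+o(\mathcal E).\tag{20}$$

We now insert (16), (19) and (20) into (15), using Minkowski's inequality. This gives $\limsup_{\rho\to0}C(\rho)/\mathcal E\le k_\alpha+O(\sqrt\delta)$. Letting $\delta\to0$ completes the proof.

## Appendix G: Proof of Theorem 4

The expansion of $C(\rho)$ follows from Proposition 2 and Lemma 3. It remains to evaluate the two sides of (4).

Write $\mathbf s=\mathbf W^{1/2}\mathbf z$, where $\mathbf z\sim\mathcal{CN}(\mathbf 0,\mathbf I_N)$ is independent of $\mathbf H$. Put
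$$\xi=c(\mathbf s,\mathbf H)=\|\mathbf z\|^2,\qquad t=\|\mathbf s\|^2,\qquad\Gamma=t/\xi.$$
By unitary invariance, $\xi\sim\mathrm{Gamma}(N,1)$ and $\Gamma\sim\mathrm{Gamma}(M,1)$ are independent.

### A. Upper Bound on $\Delta$

Since $t$ is a function of $\mathbf s$,
$$h(\zeta|\mathbf s)\le\tfrac12\ln\big(2\pi e\operatorname{Var}(\zeta-t/M)\big),\qquad\zeta-t/M=\xi(1-\Gamma/M)+\ln\det\mathbf W-\ln\Omega.$$
The first summand has variance $N(N+1)/M\le2N^2/M$. By Lemma 3 and $\psi'(k)\le2/k$,
$$\operatorname{Var}(\ln\det\mathbf W)=\sum_{k=M-N+1}^M\psi'(k)\le\frac{2N}{M-N+1}\le\frac{2N^2}M.$$
Hence, $\operatorname{Var}(\zeta-t/M)\le8N^2/M+\pi^2/6\le8(1+N^2/M)$. The bound follows, because $\frac12\ln(16\pi e)-\gamma<2$.

### B. Lower Bound on $\Delta$

If $1+N^2/M\le e^6$, the bound follows from $\Delta\ge0$. We may thus assume that $N\ge N^2/M>400$.

Fix $\mathbf s\ne\mathbf 0$. Let $\mathbb P_{\mathbf s}$ be the posterior law of $\mathbf H$, and let $\iota=\ln(p(\mathbf s|\mathbf H)/p(\mathbf s))$, so that $d\mathbb P=e^{-\iota}d\mathbb P_{\mathbf s}$. Put
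$$\eta(\mathbf s)=\sup_r\mathbb P_{\mathbf s}(r<\iota\le r+1),\qquad\eta'=\frac{\eta(\mathbf s)}{1-e^{-1}}.$$
Summing over unit intervals gives $\mathbb P(\iota>r)\le\eta'e^{-r}$. Hence, for any event $B$ and any $r$,
$$\mathbb E[\iota|B]\le r+\frac{\mathbb E(\iota-r)^+}{\mathbb P(B)}\le r+\frac{\eta'e^{-r}}{\mathbb P(B)}.$$
The choice $r=\ln(\eta'/\mathbb P(B))$ yields
$$m(\mathbf s)\le e\,\eta'\,p(\mathbf s)\le4.5\,\eta(\mathbf s)\,p(\mathbf s).\tag{21}$$

To bound $\eta(\mathbf s)$, rotate $\mathbf s$ onto the last coordinate axis, and let $G_0=D_N/D_{N-1}$. Then $\xi=t/G_0$ and
$$p(\mathbf s|\mathbf H)=\pi^{-N}D_{N-1}^{-1}\,G_0^{-1}e^{-t/G_0}.$$
By Lemma 3, $G_0$ and $D_{N-1}$ are independent. They remain independent under $\mathbb P_{\mathbf s}$, because the likelihood factorizes. Up to a constant that depends on $\mathbf s$, we have $-\iota=\xi-\ln\xi+\ln D_{N-1}$.

The derivative of $\xi-\ln\xi$ is at least $\frac12$ for $\xi\ge2$. The preimage of a unit interval therefore has length at most $4$. Conditioning on $D_{N-1}$ gives $\eta(\mathbf s)\le4\sup_\xi k(\xi)$, where $k$ is the posterior density of $\xi$.

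This density depends on $\mathbf s$ only through $t$. The joint law of $(\xi,\Gamma)$ gives $k(\xi)\propto\xi^{N-M-1}e^{-\xi-t/\xi}$. Since $k$ vanishes at $0$ and at $\infty$,
$$\sup k\le\frac12\int|k'|=\frac12\,\mathbb E\big[|S|\,\big|\,\mathbf s\big],\qquad S=\frac{k'(\xi)}{k(\xi)}=\frac{N-1}\xi-1+\frac{\Gamma-M}\xi.$$
Using $\mathbb E\xi^{-1}=1/(N-1)$ and $\mathbb E\xi^{-2}=1/((N-1)(N-2))$, we find
$$\mathbb ES^2=\frac{M+N-1}{(N-1)(N-2)}\le\frac4{1+N^2/M}.$$
Finally, we integrate (21) and apply (4):
$$e^{-\Delta}\le\int m\le9\,\mathbb E|S|\le\frac{18}{\sqrt{1+N^2/M}}.$$
Since $\ln18<3$, the proof is complete.

## References

[1] E. Biglieri, J. Proakis, and S. Shamai, "Fading channels: Information-theoretic and communications aspects," *IEEE Trans. Inf. Theory*, vol. 44, no. 6, 1998.

[2] A. J. Goldsmith and P. P. Varaiya, "Capacity of fading channels with channel side information," *IEEE Trans. Inf. Theory*, vol. 43, no. 6, 1997.

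[3] E. Telatar, "Capacity of multi-antenna Gaussian channels," *Europ. Trans. Telecommun.*, vol. 10, no. 6, 1999.

[4] A. Lapidoth and S. M. Moser, "Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels," *IEEE Trans. Inf. Theory*, vol. 49, no. 10, 2003.

[5] S. Verdú, "Spectral efficiency in the wideband regime," *IEEE Trans. Inf. Theory*, vol. 48, no. 6, 2002.

[6] H. Q. Ngo and E. G. Larsson, "No downlink pilots are needed in TDD massive MIMO," *IEEE Trans. Wireless Commun.*, vol. 16, no. 5, 2017.

[7] C. E. Shannon, "Channels with side information at the transmitter," *IBM J. Res. Develop.*, vol. 2, no. 4, 1958.

[8] G. Caire and S. Shamai, "On the capacity of some channels with channel state information," *IEEE Trans. Inf. Theory*, vol. 45, no. 6, 1999.

[9] G. Kramer, "Information rates for channels with fading, side information and adaptive codewords," *Entropy*, vol. 25, no. 5, 2023, arXiv:2302.02903.

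[10] S. Borade and L. Zheng, "Writing on fading paper and causal transmitter CSI," arXiv:cs/0511081, 2005.

[11] U. Erez, S. Shamai, and R. Zamir, "Capacity and lattice strategies for canceling known interference," *IEEE Trans. Inf. Theory*, vol. 51, no. 11, 2005.

[12] C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," *IEEE Trans. Inf. Theory*, vol. 64, no. 11, 2018.

[13] S. I. Gel'fand and M. S. Pinsker, "Coding for channel with random parameters," *Probl. Control Inf. Theory*, vol. 9, no. 1, 1980.

[14] D. Goc and G. Flamich, "On channel simulation with causal rejection samplers," arXiv:2401.16579, 2024.

[15] G. Flamich, S. M. Sriramu, and A. B. Wagner, "The redundancy of non-singular channel simulation," arXiv:2501.14053, 2025.

[16] G. Flamich, S. Hill, F. Alajaji, and T. Linder, "Functional information, optimal channel simulation and lossy source coding," arXiv:2611.20279, 2026.

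[17] C. T. Li, "The optimal constant for one-shot channel simulation and strong functional representation lemma," arXiv:2611.13397, 2026.

[18] A. Tall, Z. Rezki, and M.-S. Alouini, "MIMO channel capacity with full CSI at low SNR," *IEEE Wireless Commun. Lett.*, vol. 1, no. 5, 2012.

[19] R. Zamir and M. Feder, "On universal quantization by randomized uniform/lattice quantizers," *IEEE Trans. Inf. Theory*, vol. 38, no. 2, 1992.

[20] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, no. 4, 2005.

[21] N. R. Goodman, "The distribution of the determinant of a complex Wishart distributed matrix," *Ann. Math. Statist.*, vol. 34, no. 1, 1963.

[22] M. Médard, "The effect upon channel capacity in wireless communications of perfect and imperfect knowledge of the channel," *IEEE Trans. Inf. Theory*, vol. 46, no. 3, 2000.
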